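\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{asm}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Near optimality of conditional likelihood ratio tests]{Near optimality of conditional likelihood ratio tests with many weak instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The near optimality of the conditional likelihood ratio (CLR) test of Moreira (2003) has rested on numerical evidence. We prove a finite-sample bound on its distance from the power envelope of all invariant tests. With one endogenous regressor, the bound is uniform in the number of instruments, their strength and the alternative, and it vanishes with the significance level. No test has a smaller worst-case distance, to leading order and including the constant. With two or more endogenous regressors the CLR test is far from optimal: at any level, its power can tend to its size against alternatives that another test detects with probability tending to one. We propose a weighted CLR test that is exactly similar and attains the sharp bound for any number of regressors. The power guarantee holds asymptotically when the error variance is unknown and the number of instruments is proportional to the sample size.
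\end{abstract}

\maketitle

\section{Introduction}

Empirical studies often use many instruments, each of which carries little information. The quarter-of-birth interactions of Angrist and Krueger (1991) and the indicators in judge designs are familiar cases. Several tests are known to control size in such designs. Since the data are not very informative, it matters whether some other valid test would be much more powerful.

In the homoskedastic model the standard recommendation is the conditional likelihood ratio (CLR) test of Moreira (2003). Andrews, Moreira and Stock (2006, 2008) computed power envelopes for invariant tests and found the CLR test numerically close to them. Andrews and Stock (2007) extended the comparison to many weak instruments. Andrews, Marmer and Yu (2019) then found designs with a visible gap, while Ketz, McCloskey and Scherer (2025) found numerically that the test almost maximizes some weighted average power. Ayyar, Matsushita and Otsu (2022) adapted the test to unknown error variance and a number of instruments $k$ proportional to the sample size $n$. They studied power by simulation, and suggested that the good power of the CLR test carries over to that setting.

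The available analytical results are of a different kind. Chamberlain (2007) and Chernozhukov, Hansen and Jansson (2009) relate the test to Bayes rules and to limits of admissible tests. Andrews, Marmer and Yu (2019) prove optimality as the error correlation tends to $\pm1$. Moreira, Ridder and Sharifvaghefi (2026) show that, for fixed $k$, the test separates the hypotheses whenever any test does. Andrews (2016), Lim, Wang and Zhang (2024) and Aradillas Fern\'andez (2026) use minimax regret to select tests numerically within given classes. To our knowledge, no bound on the power loss of the CLR test is known that holds over the whole parameter space. For several endogenous regressors, its null distribution is known (Hillier, 2009; Londschien, 2025), but we know of no comparison with the power envelope.

This paper bounds the loss and shows that the bound is sharp. Let $l$ be the number of endogenous regressors, $\alpha$ the level, and $z=\Phi^{-1}(1-\alpha)$. Our benchmark is the best invariant level-$\alpha$ test for a researcher who is told the true coefficient and the true concentration matrix. We construct an exactly similar test, the weighted CLR (WCLR) test, whose power falls short of this benchmark by at most
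\begin{equation}\label{eq:intro}
\frac{(l-\frac12)\log z+C_l}{\sqrt{2\pi}\,z}
\end{equation}
for every $k>l$, every instrument strength and every alternative. Here $C_l$ depends only on $l$. For large $k$, every level-$\alpha$ test loses at least this much somewhere, apart from the value of $C_l$. When $l=1$ the WCLR test is the CLR test. Thus, as $\alpha\to0$, the CLR test is asymptotically uniformly most powerful invariant, uniformly in $k$, and it has the smallest possible worst-case loss. When $l\ge2$ the two tests differ, and the worst-case loss of the CLR test is at least $1-\alpha$. We also give a feasible version of the WCLR test for unknown error variance, which satisfies \eqref{eq:intro} asymptotically with no condition on instrument strength.

Measuring the loss as $\alpha\to0$ follows Oosterhoff and van Zwet (1972) and Kallenberg (1978), who studied likelihood ratio tests in exponential families of fixed dimension. Here the dimension is unrestricted, and the family that remains after invariance is not exponential. We control the benchmark by a dimension-free Gaussian inequality of Gozlan, Madiman, Roberto and Samson (2017).

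Section \ref{sec:setup} describes the model, the benchmark and the test. Section \ref{sec:main} states the results, and Section \ref{sec:num} gives a numerical example. The proofs are in Appendix \ref{app}.

\section{Setup and test statistics}\label{sec:setup}

\subsection{Setup}

The model is
\[
y_1=Y_2\beta+u,\qquad Y_2=Z\Pi_2+V_2,
\]
with $y_1$ of dimension $n\times1$, $Y_2$ of dimension $n\times l$ and $Z$ of dimension $n\times k$. Write the reduced form of $Y=(y_1,Y_2)$ as $Y=Z\Pi+V$. We test $H_0:\beta=\beta_0$.

\begin{asm}$\quad$
\begin{description}
\item[1] [Errors] $V$ has independent $N(0,\Omega)$ rows, where $\Omega$ is positive definite.
\item[2] [Instruments] $Z$ is non-random and has rank $k>l$. The matrix $\Pi_2$ is unrestricted.
\end{description}
\end{asm}

These conditions hold throughout. We treat $\Omega$ as known until Section \ref{sub:unknown}. With $b_0=(1,-\beta_0')'$ and $A_0=(\beta_0,I_l)'$, Moreira's sufficient statistics are
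\[
S=(Z'Z)^{-1/2}Z'Yb_0(b_0'\Omega b_0)^{-1/2},\qquad
T=(Z'Z)^{-1/2}Z'Y\Omega^{-1}A_0(A_0'\Omega^{-1}A_0)^{-1/2}.
\]
The $k\times(l+1)$ matrix $X=(S,T)$ equals $m+N$, where $N=(N_S,N_T)$ has independent standard normal entries and $m=(m_S,\mu)$ has rank at most $l$. Under $H_0$, $m_S=0$ and $\mu$ is arbitrary. The possible values of $m$ are dense in $\mathcal M=\{m:\operatorname{rank}m\le l\}$, and rejection probabilities are equicontinuous in $m$. We therefore take $\mathcal M$ as the parameter space. The eigenvalues $\lambda_1\ge\dots\ge\lambda_l$ of $\mu'\mu$ measure instrument strength.

\subsection{Power envelope and regret}

A test $\varphi$ is invariant if $\varphi(OX)=\varphi(X)$ for all orthogonal $O$, that is, if it depends only on $Q=X'X$. Define the power envelope and the maximal regret by
\begin{gather*}
e_\alpha(m)=\sup\{\E_m\varphi:\varphi\text{ is invariant and has level }\alpha\},\\
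\mathcal R_{\alpha,k}(\varphi)=\sup_{m\in\mathcal M}\{e_\alpha(m)-\E_m\varphi\}.
\end{gather*}
The tests in the envelope may depend on $m$, and need not be similar or two-sided. So $e_\alpha$ lies above the envelopes of Andrews, Moreira and Stock (2006). By averaging over $O$, $e_\alpha(m)$ is also the highest power that any level-$\alpha$ test can guarantee on $\{Om:O\text{ orthogonal}\}$.

\subsection{Weighted likelihood ratio statistic}

Let $x_1\ge\dots\ge x_{l+1}$ be the eigenvalues of $Q$, and $q_1\ge\dots\ge q_l$ those of $T'T$. They interlace: $x_j\ge q_j\ge x_{j+1}$. The CLR test compares
\[
LR=S'S-x_{l+1}=\sum_{j=1}^l(x_j-q_j)
\]
with its conditional null quantile given $T$. Put $\kappa=k-l$. Our statistic is
\begin{equation}\label{eq:WLR}
WLR=\sum_{j=1}^l\int_{q_j}^{x_j}\Big(1-\frac{\kappa}{s}\Big)_+ds .
\end{equation}
An eigenvalue near $s$ contains about $\kappa$ units of noise, so \eqref{eq:WLR} weights each increment by its share of signal. With $k$ in place of $\kappa$, it is the likelihood ratio statistic of the model in which the rows of $m$ are Gaussian random effects. Chamberlain and Imbens (2004) used such a model for estimation.

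Let $c_\alpha(T)$ be the conditional $(1-\alpha)$-quantile of $WLR$ given $T$ under $H_0$. The WCLR test is
\[
\varphi_W=\mathbb I\{WLR>c_\alpha(T)\}.
\]

\begin{prop}\label{prop:1}
Let $\alpha<1/2$.
\begin{description}
\item[(i)] $c_\alpha(T)$ depends on $T$ only through $(q_1,\dots,q_l)$. The test $\varphi_W$ is invariant and exactly similar.
\item[(ii)] If $l=1$, then $\varphi_W$ is the CLR test.
\end{description}
\end{prop}

The critical value can be simulated from $l$ standard normal variables and one $\chi^2_\kappa$ variable, using \eqref{eq:arrow} below.

\section{Near optimality with many weak instruments}\label{sec:main}

From now on $0<\alpha\le0.15$, so that $z=\Phi^{-1}(1-\alpha)>1$. The constants $C_l$ depend only on $l$.

\subsection{Distance from the power envelope}

Our main result is a finite-sample inequality.

\begin{thm}\label{thm:1}
For all $k>l$ and all $m\in\mathcal M$,
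\[
e_\alpha(m)-\E_m\varphi_W\le\frac{(l-1)\log z+\frac14\log\min(k,z^2)+C_l}{\sqrt{2\pi}\,z}.
\]
In particular, for $l=1$ this bound holds for the CLR test.
\end{thm}

The next theorem shows that the leading term cannot be improved, either for large $k$ or for bounded $k$.

\begin{thm}\label{thm:2}
Let the infima range over all level-$\alpha$ tests, invariant or not. Then
\begin{description}
\item[(i)] $\displaystyle\liminf_{k\to\infty}\inf_\varphi\mathcal R_{\alpha,k}(\varphi)\ge\frac{(l-\frac12)\log z-C_l}{\sqrt{2\pi}\,z}$;
\item[(ii)] $\displaystyle\inf_\varphi\mathcal R_{\alpha,k}(\varphi)\ge\frac{(l-1)\log z-C_l}{\sqrt{2\pi}\,z}$ for every $k>l$.
\end{description}
\end{thm}

Hence $\sup_k\mathcal R_{\alpha,k}(\varphi_W)$ and the minimax value $\sup_k\inf_\varphi\mathcal R_{\alpha,k}(\varphi)$ differ by $O(1/z)$, and their ratio tends to one as $\alpha\to0$. In classical terms, the WCLR test is asymptotically most stringent. For $l=1$ we obtain
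\[
\sup_k\mathcal R_{\alpha,k}(\text{CLR})\sim\sup_k\inf_\varphi\mathcal R_{\alpha,k}(\varphi)\sim\frac{\log\log(1/\alpha)}{8\sqrt{\pi\log(1/\alpha)}}.
\]

\begin{rem}
[Cost of many instruments] For $l=1$ and bounded $k$, the regret of the CLR test is $O(1/z)$. This is the order of the loss from using a two-sided instead of a one-sided $z$-test. Many weak instruments raise the regret by a factor of order $\log z$, and they do so for every test. The two other standard tests have no such guarantee. For $l=1$, the maximal regrets of the Anderson--Rubin and Lagrange multiplier tests both have lower limit at least $1-\alpha$ as $k\to\infty$; see the end of Section \ref{pf:thm2}.
\end{rem}

\subsection{Several endogenous regressors}

Theorems \ref{thm:1} and \ref{thm:2} are informative when $\alpha$ is small. The following comparison holds at any fixed level.

\begin{thm}\label{thm:3}
Fix $\alpha$ and $l$.
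\begin{description}
\item[(i)] Consider any sequence of pairs $(k,m)$. If some invariant tests have size tending to zero and power at $m$ tending to one, then $\E_m\varphi_W\to1$.
\item[(ii)] Let $l\ge2$. There is a sequence with $k\to\infty$ and $\lambda_l/\sqrt k\to\infty$ along which $\E_m\varphi_W\to1$, while the power of the CLR test tends to $\alpha$.
\end{description}
\end{thm}

The condition $\lambda_l/\sqrt k\to\infty$ is the usual one for consistent estimation with many instruments (Chao and Swanson, 2005). So the failure in (ii) does not come from a lack of identification. The statistic $LR$ is a weighted sum of $l$ squared scores with weights close to $1+k/\lambda_j$. The weakest direction gets the largest weight, and its noise hides the evidence in the other directions. With one regressor there is only one weight, and the critical value absorbs it.

\subsection{Unknown $\Omega$}\label{sub:unknown}

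Let $P_Z$ be the projection on $Z$, $M_Z=I_n-P_Z$ and $\hat\Omega=Y'M_ZY/(n-k)$. Define $\hat X=(\hat S,\hat T)$ as $X$ with $\hat\Omega$ in place of $\Omega$, and set
\[
k^*=\Big\lceil\frac{kn}{n-k}\Big\rceil,\qquad Q^*=\hat X'\hat X+(k^*-k)I_{l+1}.
\]
The feasible test $\hat\varphi_W$ is the WCLR test for $k^*$ instruments, computed from $Q^*$ in place of $Q$. The factor $n/(n-k)$ is the one that appears in the variance formula of Bekker (1994). For $l=1$, this test uses the same statistic as Ayyar, Matsushita and Otsu (2022). It compares that statistic with Moreira's critical value for $k^*$ instruments, evaluated at $\hat T'\hat T+k^*-k$.

In this subsection a test is invariant if it depends only on $(Y'P_ZY,Y'M_ZY)$, and its size is the supremum over $\Pi_2$ and $\Omega$.

\begin{thm}\label{thm:4}
Fix $\alpha$, and let $k\to\infty$ with $\limsup k/n<1$. The following hold along any sequence of values of $(\beta,\Pi_2,\Omega)$.
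\begin{description}
\item[(i)] Under $H_0$, $\E\hat\varphi_W\to\alpha$.
\item[(ii)] For any invariant tests $\varphi_n$ whose sizes have upper limit at most $\alpha$,
\[
\limsup_{n\to\infty}\,(\E\varphi_n-\E\hat\varphi_W)\le\frac{(l-\frac12)\log z+C_l}{\sqrt{2\pi}\,z}.
\]
\item[(iii)] If $\lambda_l/\sqrt k\to\infty$ and $m_S'\mu(\mu'\mu+k^*I_l)^{-1}\mu'm_S\to\Delta^2<\infty$, then the feasible statistic converges in distribution to $\chi^2_l(\Delta^2)$. Its critical value converges in probability to the $\chi^2_l$ quantile.
\end{description}
\end{thm}

Parts (i) and (ii) place no restriction on instrument strength. In particular they cover $\lambda_l=O(\sqrt k)$ with $k$ proportional to $n$, which Assumption 2 of Ayyar, Matsushita and Otsu (2022) excludes.

\section{Numerical illustration}\label{sec:num}

The gain in Theorem \ref{thm:3} can be large at the 5\% level. Let $l=2$ and $\Omega$ be known, and let $k\to\infty$ with $k/\lambda_1\to0$ and $k/\lambda_2\to9$. Under local alternatives, \eqref{eq:secular} and the proof of Theorem \ref{thm:4} give the limits
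\[
LR\to\xi_1^2+10\,\xi_2^2,\qquad WLR\to\xi_1^2+\xi_2^2,\qquad\xi\sim N(\theta,I_2).
\]
The limiting critical values are about $39.5$ and $5.99$. The table reports approximate limiting powers computed from these formulas.

\begin{center}
\begin{tabular}{c|ccc}
\hline
$\theta$ & Envelope & WCLR & CLR\\
\hline
$(3,0)$ & 0.91 & 0.77 & 0.1\\
$(0,3)$ & 0.91 & 0.77 & 0.85\\
\hline
\end{tabular}
\end{center}

The CLR test has a small advantage in the weakly identified direction, and almost no power in the strongly identified one.

\section{Conclusion}

With one endogenous regressor, the CLR test is nearly optimal for any number of instruments of any strength, and at small levels no test improves on its worst case to leading order. With several regressors this is false for the CLR test and true for the WCLR test.

The results have limits. We have not evaluated $C_l$, so Theorem \ref{thm:1} does not give a numerical guarantee at the 5\% level. For unknown $\Omega$ we prove only the upper bound, and only asymptotically. Errors are normal and homoskedastic, and the hypothesis concerns the whole vector $\beta$.

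\appendix

\section{Mathematical appendix}\label{app}

\subsection{Notation and preliminaries}

The letter $C$ denotes a positive constant that depends only on $l$ and may change from line to line. We write $|\cdot|$ for the Euclidean or Frobenius norm, and $\E_0$ for expectation at $m=0$. For $r,x>0$ let
\[
h_r(x)=\tfrac12\{x-r-r\log(x/r)\},\qquad h_r^+(x)=h_r(x\vee r),\qquad h_r^-(x)=h_r(x\wedge r).
\]
Then $h_r=h_r^++h_r^-$ is convex and nonnegative. The derivative $\frac12(1-r/x)_+$ of $h_r^+$ is nonincreasing in $r$, and $h_r^-(x)=\frac12\int_x^\infty(r/s-1)_+ds$ is nondecreasing in $r$. We drop the subscript when $r=\kappa$, and put
\[
G=\tfrac12WLR=\sum_{j=1}^l\{h^+(x_j)-h^+(q_j)\}.
\]
Stirling's formula gives three facts.
\begin{itemize}
\item[(F1)] The chi density with $r+1$ degrees of freedom is $\chi_{r+1}(\rho)=\omega_re^{-h_r(\rho^2)}$, where $\omega_r$ is bounded away from $0$ and $\infty$ over $r\ge1$.
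\item[(F2)] The $\chi^2_\kappa$ density is at most $C\sqrt\kappa\,e^{-h(x)}/x$.
\item[(F3)] $\int_0^\infty e^{-h(x)/4}x^{a-1}dx\le C\kappa^{a-1/2}$ for $a\in\{0,1\}$.
\end{itemize}

Let $y\in\mathbb R^l$ collect the coordinates of $S$ along the left singular vectors of $T$. Put $K=|y|^2$ and $J=|S|^2-K$. Under $H_0$, $y\sim N(0,I_l)$, $J\sim\chi^2_\kappa$ and $T$ are independent. The matrix $Q$ has the same eigenvalues as
\begin{equation}\label{eq:arrow}
\begin{pmatrix}K+J&(y_j\sqrt{q_j})_j'\\(y_j\sqrt{q_j})_j&\diag(q_j)\end{pmatrix}.
\end{equation}
Its trace is $K+J+\sum q_j$ and its determinant is $J\prod q_j$. Hence $\sum_{i\le l+1}h(x_i)-\sum_jh(q_j)=K/2+h(J)$, which gives
\begin{equation}\label{eq:identity}
G=\frac K2+h(J)-h(x_{l+1})-\sum_{j=1}^l\{h^-(x_j)-h^-(q_j)\}.
\end{equation}
Almost surely $x=x_{l+1}$ lies in $(0,q_l)$, and the characteristic equation of \eqref{eq:arrow} gives
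\begin{equation}\label{eq:secular}
J=x(1+A),\qquad A=\sum_{j=1}^l\frac{y_j^2}{q_j-x},\qquad LR=\sum_{j=1}^l\frac{q_j\,y_j^2}{q_j-x}.
\end{equation}
Finally, uniformly over $m\in\mathcal M$,
\begin{equation}\label{eq:min}
x_{l+1}=k+O_p(\sqrt k).
\end{equation}
For the upper bound, evaluate $Q$ at a unit vector in the kernel of $m$. For the lower bound, use $Q\ge N'PN$, where $P$ is a projection of rank $k-l$ with $Pm=0$.

\subsection{Proof of Proposition \ref{prop:1}}

By \eqref{eq:arrow}, the conditional null law of $G$ depends only on the $q_j$. The function $\sigma\mapsto h^+(\sigma^2)$ is convex and nondecreasing. By Ky Fan's inequalities, its sum over the $l$ largest singular values of $X$ is convex in $X$. So, given $T$, $G$ is a nonnegative convex function of $S$ that vanishes at $S=0$. Its distribution function is therefore continuous and strictly increasing on $(0,\infty)$.

Almost surely $x_1>q_1$ and $x_1\ge|S|^2$. Since the median of $\chi^2_k$ exceeds $k-1$, we get $\Pr\{G>0\mid T\}\ge\Pr\{\chi^2_k>\kappa\}>1/2$. Thus $c_\alpha(T)>0$ and the conditional rejection probability is exactly $\alpha$. This proves (i). If $l=1$, then given $T$, $G$ is a function of $LR=x_1-q_1$ that is strictly increasing where it is positive. This proves (ii).

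\subsection{Three lemmas}

The first lemma bounds the power that any test can have on a set where the likelihood ratio is not large. Inequality \eqref{eq:gmrs} is due to Gozlan et al.\ (2017, Theorem 1.4); see also Paouris and Valettas (2018). We include its short proof.

\begin{lem}\label{lem:1}
Let $S\sim N(0,I_k)$, and let $L=L(S)$ be convex with $\E e^L=1$. Then
\begin{equation}\label{eq:gmrs}
\Pr\{L>s\}\le\Phi(-\sqrt{2s})\qquad\text{for all }s>0.
\end{equation}
Consequently, for any function $0\le\varphi\le1$ and any $t\ge z^2/2$,
\[
\E[\varphi e^L\mathbb I\{L\le t\}]\le e^{z^2/2}\E\varphi+\frac{t-z^2/2}{\sqrt{2\pi}\,z}.
\]
\end{lem}

\begin{proof}
We may assume that $L$ is not constant. The inequality of Ehrhard (1983) states that $\Phi^{-1}(\Pr\{S\in\cdot\})$ is concave under Minkowski combinations of convex sets. So $U(s)=\Phi^{-1}(\Pr\{L\le s\})$ is concave on $(\inf L,\infty)$, and $\inf L\le0$. Fix $s>0$ and let $p>0$ be a supergradient of $U$ at $s$. The bound $U(s')\le U(s)+p(s'-s)$ shows that $L$ is stochastically larger than $s+(\xi-U(s))/p$, where $\xi\sim N(0,1)$. Hence $1\ge\exp\{s-U(s)/p+1/(2p^2)\}$, and so $s\le U(s)_+^2/2$. This is \eqref{eq:gmrs}.

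For the second claim, use
\[
e^L\mathbb I\{L\le t\}\le e^{z^2/2}+\int_{z^2/2}^te^s\,\mathbb I\{L>s\}\,ds
\]
and the bound $e^s\Phi(-\sqrt{2s})\le1/(\sqrt{2\pi}\,z)$ for $s\ge z^2/2$.
\end{proof}

For a matrix $m$ with $k$ rows, define
\[
f_m(X)=\int\exp\{\tr(m'OX)-|m|^2/2\}\,dO,
\]
where $dO$ is Haar probability measure. This is the density of $Om+N$, with $O$ random, relative to the law of $N$. For invariant $\varphi$ we have $\E_m\varphi=\E_0[\varphi f_m]$. The next lemma bounds $f_m$ above pointwise and below on average, with constants free of $k$ and $m$.

\begin{lem}\label{lem:2}
Let $\mu$ and $T$ be $k\times l$ matrices, and let $q_1\ge\dots\ge q_l$ be the eigenvalues of $T'T$.
\begin{description}
\item[(i)] $\log f_\mu(T)\le\sum_jh^+_{k-j}(q_j)+C$.
\item[(ii)] If $T=\mu+N_T$, then $\E\big[\sum_jh_{k-j}(q_j)-\log f_\mu(T)\big]\le C$.
\end{description}
\end{lem}

\begin{proof}
Put $r_j=\sqrt{q_j}$.

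(i) After rotating the columns of $T$ and $\mu$, we have
\[
f_\mu(T)=\E\prod_j\exp(r_j\mu_j'u_j-|\mu_j|^2/2),
\]
where $(u_1,\dots,u_l)$ is a uniformly distributed orthonormal frame. Given $u_1,\dots,u_{j-1}$, the vector $u_j$ is uniform on the unit sphere of a subspace of dimension $d=k-j+1\ge2$. Replacing $\mu_j$ by its projection on that subspace can only increase the $j$th factor. The conditional mean of this factor is then $\tilde\chi_d(r_j)/\chi_d(r_j)$, where $\tilde\chi_d$ is a noncentral chi density.

The density $\tilde\chi_d$ is a Poisson mixture of central chi densities, so it is bounded by (F1). The ratio is nondecreasing in $r_j$. Evaluating it at $r_j\vee\sqrt{d-1}$ bounds it by $C\exp\{h^+_{k-j}(q_j)\}$. Apply this for $j=l,\dots,1$ in turn.

(ii) Let $R=(T'T)^{1/2}$. The map $R\mapsto R^2$ on symmetric matrices has Jacobian $\prod_{i\le j}(r_i+r_j)$. So when $\mu=0$, the Wishart formula shows that $R$ has density
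\[
\frac{2^l\prod_jr_j^{k-l}e^{-r_j^2/2}\prod_{i<j}(r_i+r_j)}{2^{kl/2}\pi^{l(l-1)/4}\prod_j\Gamma(\frac{k-j+1}2)}
\le C\prod_j\chi_{k-j+1}(r_j)\le C\exp\Big\{-\sum_jh_{k-j}(q_j)\Big\}.
\]
Here we used $r_i+r_j\le2r_i$ for $i<j$, and (F1). Let $\bar R=\E_\mu R$ and $g=\exp\{\sum_jh_{k-j}(q_j)-|R-\bar R|^2\}$. The display gives $\E_0g\le C$. By Jensen's inequality,
\[
\E_\mu\log(g/f_\mu)\le\log\E_\mu(g/f_\mu)=\log\E_0g\le C.
\]
The map $T\mapsto R$ is $\sqrt2$-Lipschitz in the Frobenius norm (Araki and Yamagami, 1981). The Gaussian Poincar\'e inequality, applied to each entry, gives $\E_\mu|R-\bar R|^2\le2l^2$. The claim follows.
\end{proof}

The third lemma bounds the null tail of $G$. Its power of $t$ determines the constant in Theorem \ref{thm:1}.

\begin{lem}\label{lem:3}
Under $H_0$, for every $T$ of full rank and every $t\ge1$,
\[
\Pr\Big\{G>t+\sum_jh^-(q_j)\,\Big|\,T\Big\}\le C\,t^{l/2-1}\min(\kappa,t)^{1/4}e^{-t}.
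\]
\end{lem}

\begin{proof}
Write $x=x_{l+1}$ and $\tilde G=K/2+h(J)-h(x)$. By \eqref{eq:identity}, it suffices to bound $\Pr\{\tilde G>t\mid T\}$. For fixed $y$ with $y_l\ne0$, equation \eqref{eq:secular} defines an increasing bijection between $x\in(0,q_l)$ and $J\in(0,\infty)$, with
\[
\frac{d\log J}{dx}\le w(x,y):=\frac1x+\frac{\min(1,A)}{q_l-x}.
\]
Changing variables and using (F2),
\begin{equation}\label{eq:cv}
\Pr\{\tilde G>t\mid T\}\le C\sqrt\kappa\int_0^{q_l}e^{-h(x)}\int_{\mathbb R^l}w\,e^{-\tilde G}\,\mathbb I\{\tilde G>t\}\,dy\,dx .
\end{equation}

\emph{The inner integral.} Fix $x$ and let $\mathcal B=\{y:\tilde G(x,y)\le t\}$. For $y\neq0$, the function $s\mapsto\tilde G(x,\sqrt s\,y)$ is convex, vanishes at $0$ and tends to infinity. So $\mathcal B$ is star-shaped. If $\tilde G(x,y)=t$ and $s\ge1$, then $\tilde G(x,\sqrt s\,y)\ge st$ and $w(x,\sqrt s\,y)\le s\,w(x,y)$. In polar coordinates, the inner integral is therefore at most
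\[
C\operatorname{vol}(\mathcal B)\sup_{\mathcal B}w\int_1^\infty s^{l/2}e^{-st}ds\le\frac{Ce^{-t}}t\operatorname{vol}(\mathcal B)\sup_{\mathcal B}w .
\]

\emph{The size of $\mathcal B$.} Put $\bar t=t+h(x)$ and $v=\bar t/\kappa$. On $\mathcal B$ we have $|y|^2\le2\bar t$ and $h(J)\le\bar t$. Also $h(x)\le\bar t$. The elementary bounds $\log(1+2a+2a^2)\le2a$ and $\log(1-a)\le-a-a^2/2$ then give
\[
J\le\kappa(1+2\sqrt v+2v),\qquad x\ge\kappa(1-2\sqrt v).
\]
Hence $A\le\bar A:=(4\sqrt v+2v)\kappa/x$ and $y_l^2\le(q_l-x)\bar A$ on $\mathcal B$. Bounding the volume in two ways,
\[
\operatorname{vol}(\mathcal B)\sup_{\mathcal B}w\le C\,\bar t^{(l-1)/2}\Big\{\frac{\sqrt{\bar t}}x+\frac{\min(1,\bar A)\sqrt{\bar A}}{\sqrt{q_l-x}}\Big\}.
\]
If $v\ge1/16$, then $\bar A\le18v\kappa/x$. If $v<1/16$, then $x\ge\kappa/2$ and $\bar A\le9\sqrt v$. In both cases
\[
\min(1,\bar A)\sqrt{\bar A}\le C\,(1\vee\kappa/x)^{1/2}\,v^{1/2}\min(1,v)^{1/4}.
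\]

\emph{The outer integral.} Since $\bar t\le t(1+h(x))$, the right side of \eqref{eq:cv} is at most $Ct^{l/2-1}e^{-t}\{I_1+\min(\kappa,t)^{1/4}I_2\}$, where
\begin{gather*}
I_1=\sqrt\kappa\int_0^\infty(1+h)^{l}e^{-h}\,\frac{dx}x,\qquad
I_2=\kappa^{-1/4}\int_0^{q_l}\frac{\psi(x)}{\sqrt{q_l-x}}\,dx,\\
\psi(x)=(1+h(x))^le^{-h(x)}(1\vee\kappa/x)^{1/2}.
\end{gather*}
By (F3), $I_1\le C$. For $I_2$, note that $h(x)\ge\frac\kappa2\{\log(\kappa/x)-1\}$, so $(1\vee\kappa/x)^{1/2}\le Ce^{h(x)/\kappa}$. If $\kappa\ge2$, this gives $\psi\le Ce^{-h/4}$. Splitting the integral at $q_l-x=\sqrt\kappa$ and using (F3) gives $I_2\le C$. If $\kappa=1$, then $\psi$ has a logarithmic singularity at zero and decays exponentially. So $\psi\in L^1\cap L^3$, and the same split with H\"older's inequality gives $I_2\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

Let $\mathcal N=z^{l-1}\min(k,z^2)^{1/4}$ and $t=z^2/2+\log\mathcal N+C_1$, where $C_1\ge1$. Then $1/2\le t/z^2\le C+C_1$. So the bound in Lemma \ref{lem:3} is at most $C(C+C_1)^le^{-C_1}e^{-z^2/2}/z$. Since $\alpha\ge e^{-z^2/2}/(2\sqrt{2\pi}\,z)$, this is at most $\alpha$ for a large enough $C_1$ depending only on $l$. Therefore
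\begin{equation}\label{eq:crit}
\tfrac12c_\alpha(T)\le t+\sum_jh^-(q_j).
\end{equation}

Fix $m=(m_S,\mu)\in\mathcal M$. Let $P_1$ and $P_0$ be the laws of $Om+N$ and $O(0,\mu)+N$, with $O$ random. The matrix $T$ has the same law under both. Under $P_0$, $S$ is standard normal and independent of $T$. The log likelihood ratio
\[
L=\log f_m(X)-\log f_\mu(T)
\]
is convex in $S$, and $\E_{P_0}[e^L\mid T]=1$.

Let $\Xi$ be an $(l+1)\times l$ matrix with orthonormal columns whose span contains the rows of $m$. Then $f_m(X)=f_{m\Xi}(X\Xi)$, and the $j$th eigenvalue of $\Xi'Q\Xi$ is at most $x_j$. Use Lemma \ref{lem:2} (i), followed by $x_j\ge q_j$ and $k-j\ge\kappa$, to get
\[
\log f_m(X)\le\sum_jh^+_{k-j}(x_j)+C\le G+\sum_jh^+_{k-j}(q_j)+C.
\]
Combine this with \eqref{eq:crit} and $h^-\le h^-_{k-j}$. Whenever $\varphi_W$ accepts,
\begin{equation}\label{eq:key}
L\le t+\mathcal D(T),\qquad\text{where}\quad\mathcal D(T)=\sum_jh_{k-j}(q_j)-\log f_\mu(T)+C.
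\end{equation}
By Lemma \ref{lem:2}, $\mathcal D\ge0$ and $\E_{P_0}\mathcal D=\E_{P_1}\mathcal D\le C$.

Now let $\varphi$ be any invariant test of level $\alpha$, so that $\E_{P_0}\varphi\le\alpha$. Apply \eqref{eq:key}, and then Lemma \ref{lem:1} conditionally on $T$:
\begin{align*}
\E_m\varphi-\E_m\varphi_W&\le\E_{P_1}[\varphi(1-\varphi_W)]\le\E_{P_0}[\varphi e^L\mathbb I\{L\le t+\mathcal D\}]\\
&\le\alpha e^{z^2/2}+\frac{\log\mathcal N+C_1+\E_{P_0}\mathcal D}{\sqrt{2\pi}\,z}.
\end{align*}
Since $\alpha e^{z^2/2}\le1/(\sqrt{2\pi}\,z)$, the theorem follows.

\subsection{Proof of Theorem \ref{thm:2}}\label{pf:thm2}

Let $W_k=(Q-kI)/\sqrt{2k}$. Let $W$ be a random symmetric matrix with density proportional to $\exp(-\tr W^2/2)$, and put $\ell_\Theta(w)=\exp\{\tr(\Theta w)-\tr\Theta^2/2\}$. For $l=1$, the following Gaussian limit goes back to Andrews and Stock (2007).

\begin{lem}\label{lem:4}
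Let $\Theta$ be a fixed singular positive semidefinite matrix, and let $m'm=\sqrt{2k}\,\Theta$. As $k\to\infty$, $W_k$ converges in distribution to $\Theta+W$ under $m$, and $\E_0\{f_m-\ell_\Theta(W_k)\}^2\to0$.
\end{lem}

\begin{proof}
The first claim is the central limit theorem, since $m'N=O_p(k^{1/4})$. By Fatou's lemma, it gives
\[
\liminf\E_0[f_m\ell_\Theta(W_k)]=\liminf\E_m\ell_\Theta(W_k)\ge e^{\tr\Theta^2}.
\]
The Wishart moment generating function gives $\E_0\ell_\Theta(W_k)^2\to e^{\tr\Theta^2}$. Next, $\E_0f_m^2=\int\exp(\sum_{j\le l}a_jO_{jj})\,dO$, where the $a_j$ are the $l$ largest eigenvalues of $m'm$. A coordinate of a uniform unit vector in $\mathbb R^d$ has moment generating function at most $e^{a^2/(2d)}$. Conditioning on the columns of $O$ in turn gives $\E_0f_m^2\le\exp\{k\tr\Theta^2/(k-l+1)\}$. Now expand the square.
\end{proof}

\subsubsection{Proof of (i)}

Let $\Pi^\circ$ be the uniform distribution on
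\[
\{\theta=(\theta_0,\dots,\theta_l):|\theta|=z,\ \theta_0\ge z/2,\ |\theta_l|\le\sqrt z/2\}.
\]
This set has surface area at least $z^{l-1/2}/C$. Index the rows and columns of $\Theta=\Theta(\theta)$ by $0,\dots,l$. Set $\Theta_{00}=\theta_0$ and $\Theta_{0j}=\Theta_{j0}=\theta_j/\sqrt2$, and let the lower right block be $\diag(2z,\dots,2z,\tau)$, where
\[
\tau=\frac{\theta_l^2/2}{\theta_0-\sum_{0<j<l}\theta_j^2/(4z)}\in[0,1/2].
\]
A Schur complement shows that $\Theta$ is positive semidefinite and singular. So there is $m_\theta\in\mathcal M$ with $m_\theta'm_\theta=\sqrt{2k}\,\Theta$. The matrix $\Theta^0=\diag(0,2z,\dots,2z,0)$ corresponds in the same way to a point of the null hypothesis.

\emph{The envelope.} Let $F_\kappa$ be the $\chi^2_\kappa$ distribution function. The invariant statistic
\[
\xi_k=\big(\Phi^{-1}(F_\kappa(J)),\ S'T(T'T)^{-1/2}\big)'
\]
is exactly $N(0,I_{l+1})$ under $H_0$. Under $m_\theta$ it converges to $N(\theta,I_{l+1})$, by Lemma \ref{lem:4}. The test that rejects when $\theta'\xi_k>z|\theta|$ has level $\alpha$ and limiting power $\Phi(|\theta|-z)=1/2$. Thus $\liminf e_\alpha(m_\theta)\ge1/2$.

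\emph{Average power.} Averaging a test over $O$ preserves its level and does not increase its maximal regret. So let $\varphi$ be invariant, and put $\bar\ell=\int\ell_{\Theta(\theta)}d\Pi^\circ$ and $r=e^{z^2/2}$. By Lemma \ref{lem:4} and dominated convergence, uniformly over level-$\alpha$ tests,
\begin{align*}
\int\E_{m_\theta}\varphi\,d\Pi^\circ&\le\E_0(\bar\ell-r\ell_{\Theta^0})_+(W_k)+r\alpha+o(1)\\
&\le\Pr\{\bar\ell(\tilde W)>r\ell_{\Theta^0}(\tilde W)\}+\frac Cz+o(1),
\end{align*}
where $\tilde W=\Theta(\theta)+W$ and $\theta\sim\Pi^\circ$. The second step uses the boundedness of second moments to pass to the limit.

Let $\xi=(\tilde W_{00},\sqrt2\tilde W_{01},\dots,\sqrt2\tilde W_{0l})'$ and $\eta=\tilde W_{ll}$. Given $\theta$, these are independent $N(\theta,I_{l+1})$ and $N(\tau,1)$ variables. Moreover
\[
\ell_\Theta(\tilde W)/\ell_{\Theta^0}(\tilde W)=\exp(\theta'\xi-z^2/2+\tau\eta-\tau^2/2).
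\]
Put $\rho=|\xi|\vee(z/2)$. The integral of $e^{\theta'\xi}$ over the whole sphere $|\theta|=z$ is nondecreasing in $|\xi|$, and so is at most $Cz^l(z\rho)^{-l/2}e^{z\rho}\le Ce^{z\rho}$. Hence $\bar\ell>r\ell_{\Theta^0}$ implies
\[
\rho>z+\delta-(|\eta|+C)/z,\qquad\text{where }\delta=(l-\tfrac12)\log z/z.
\]
If $\rho=z/2$, this requires $|\eta|+C>z^2/2$, which has probability at most $C/z$. Otherwise, split $\xi-\theta$ into its coordinate $\xi_\parallel$ along $\theta$ and the orthogonal part $\xi_\perp$. Then $|\xi|\le|z+\xi_\parallel|+2|\xi_\perp|^2/z$, and so
\[
|z+\xi_\parallel|>z+\delta-(|\eta|+2|\xi_\perp|^2+C)/z .
\]
Given $\theta$, the variable $\xi_\parallel$ is standard normal and independent of $(\eta,\xi_\perp)$. The last event therefore has probability at most
\[
\Phi(-\delta)+\Phi(-2z)+\frac Cz\le\frac12-\frac{\delta}{\sqrt{2\pi}}+\frac Cz .
\]
The maximal regret is at least the average regret, and (i) follows.

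\subsubsection{Proof of (ii)}

Let $U$ be $k\times l$ with $U'U=I_l$. Take $m_\theta=(U\theta,\sqrt\lambda\,U)$, with $\theta$ uniform on the sphere of radius $z$ in $\mathbb R^l$. Relative to the null point $(0,\sqrt\lambda\,U)$, the likelihood ratio is $\exp(\theta'\xi-z^2/2)$ with $\xi=U'S$. The calculation above, with $\eta=0$ and $\delta=(l-1)\log z/z$, bounds the average power of any level-$\alpha$ test by $1/2-\delta/\sqrt{2\pi}+C/z$. The invariant test that rejects when $\theta'(T'T)^{-1/2}T'S>z^2$ has level $\alpha$, and its power tends to $1/2$ as $\lambda\to\infty$. This proves (ii).

\medskip
For the claim in Remark 1, let $l=1$. Every $\theta$ with $\theta_0>0$ arises from a singular $\Theta$, with $\tau=\theta_1^2/(2\theta_0)$. The limiting envelope is at least $\Phi(|\theta|-z)$. The limiting power of the Anderson--Rubin test depends only on $\theta_0$, and that of the Lagrange multiplier test only on $\theta_1$. Send the relevant coordinate to zero and the other to infinity.

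\subsection{Proof of Theorem \ref{thm:3}}

\subsubsection{Proof of (i)}

Let $\varphi$ be invariant with size $a$. By \eqref{eq:key} and Markov's inequality, for any $s>0$,
\[
1-\E_m\varphi_W\le1-\E_m\varphi+C/s+ae^{t+s}.
\]
For fixed $\alpha$, $t$ is bounded in $k$. Let $s\to\infty$ slowly.

\subsubsection{Proof of (ii)}

Let $\mu$ have orthogonal columns $\mu_j$, with $\lambda_1=\dots=\lambda_{l-1}=k$ and $\lambda_l=k^{2/3}$. Let $m_S=k^{-3/8}\mu_1$, so that $|m_S|^2=k^{1/4}$. Then
\[
T'T=kI+\diag(\lambda_j)+O_p(\sqrt k),\qquad T'\mu_1=(k,0,\dots,0)'+O_p(\sqrt k).
\]
By \eqref{eq:min}, $q_j/(q_j-x_{l+1})\to2$ in probability for $j<l$, and $q_l/(q_l-x_{l+1})=k^{1/3}(1+o_p(1))$.

Let $w$ be the unit eigenvector of $T'T$ for $q_l$. The first row of $T'Tw=q_lw$ gives $w_1=O_p(k^{-1/2})$. Given $T$, the variable $y_l$ is normal with variance one and mean $w'T'm_S/\sqrt{q_l}=O_p(k^{-3/8})$. Also $K=O_p(k^{1/4})$. By \eqref{eq:secular},
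\[
k^{-1/3}LR=y_l^2+o_p(1)\overset{d}{\to}\chi^2_1 .
\]
The same expansion holds at the null point $(0,\mu)$, where $T$ has the same law and $y_l$ is independent of $T$. So $k^{-1/3}$ times the CLR critical value converges in probability to the $\chi_1^2$ quantile, and the power of the CLR test tends to $\alpha$.

On the other hand, let $T_1$ be the first column of $T$. Then $K\ge(T_1'S)^2/|T_1|^2=\frac12k^{1/4}(1+o_p(1))$, while $K\sim\chi^2_l$ under $H_0$. The test $\mathbb I\{K>k^{1/8}\}$ meets the condition of (i), so $\E_m\varphi_W\to1$.

\subsection{Proof of Theorem \ref{thm:4}}

Put $\nu=n-k$ and $\kappa^*=k^*-l$. Note that $k/\nu$ is bounded and $k^*=k+k^2/\nu+O(1)$. Define $X$ with the true $\Omega$. The same column transformation, applied to the residuals in an orthonormal basis, gives an independent $\nu\times(l+1)$ standard normal matrix $(\tilde S,\tilde T)$. After rotating columns we may assume $\mu'\mu=\Lambda=\diag(\lambda_j)$. Up to a rotation of the columns of $\hat T$, which does not affect the test,
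\[
\hat S=S/\hat\sigma,\qquad\hat T=(T-S\hat\gamma')\hat B,\qquad\hat\sigma^2=|\tilde S|^2/\nu,\qquad\hat\gamma=\tilde T'\tilde S/|\tilde S|^2 .
\]
Here $\hat B$ is lower triangular with positive diagonal, and $\hat B'(\tilde T'\tilde T-|\tilde S|^2\hat\gamma\hat\gamma')\hat B=\nu I$. Each of $\hat\sigma-1$, $\hat\gamma$ and $\hat B-I$ is $O_p(\nu^{-1/2})$. Define
\[
D=\diag(d_j)=(\Lambda+k^*I)^{1/2},\qquad\theta_0=\frac{|m_S|^2}{\sqrt{2k^*}},\qquad\theta_T=D^{-1}\mu'm_S .
\]
The $d_j$ are nonincreasing and $\hat B$ is lower triangular, so $D\hat BD^{-1}=I+O_p(\nu^{-1/2})$.

It suffices to work along subsequences on which $k/\nu$, $\theta=(\theta_0,\theta_T')'$ and each $\lambda_j/\sqrt k$ have limits, possibly infinite. Call $j$ weak if $\lambda_j/\sqrt k$ has a finite limit, and strong otherwise. The weak indices are the last $p$, for some $0\le p\le l$. Subscripts $w$ and $s$ select weak and strong indices. Steps 1 to 3 assume that $\theta$ has a finite limit, also written $\theta$.

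\subsubsection*{Step 1: limit of $Q^*$}

Expanding the products gives $D^{-1}Q^*_{TT}D^{-1}=I+o_p(1)$ and
\begin{align*}
\frac{Q^*_{SS}-k^*}{\sqrt{2k^*}}&=\theta_0+\frac{(|N_S|^2-k)-\frac k\nu(|\tilde S|^2-\nu)}{\sqrt{2k^*}}+o_p(1),\\
D^{-1}Q^*_{TS}&=(I+o_p(1))\Big\{\theta_T+D^{-1}\Big(\mu'N_S+N_T'N_S-\frac k\nu\tilde T'\tilde S\Big)+o_p(1)\Big\},\\
\frac{Q^*_{ww}-k^*I}{\sqrt{2k^*}}&=\frac{\Lambda_w+(N_w'N_w-kI)-\frac k\nu(\tilde T_w'\tilde T_w-\nu I)}{\sqrt{2k^*}}+o_p(1).
\end{align*}
The last line uses that the weak columns of $\hat B$ vanish in the strong rows. By the central limit theorem, these three quantities converge jointly to independent limits $\zeta\sim N(\theta_0,1)$, $y\sim N(\theta_T,I_l)$ and $H$. The matrix $H$ is $\lim\Lambda_w/\sqrt{2k^*}$ plus a $p\times p$ version of $W$.

For $i\le j$, the $(i,j)$ entry of $(T-S\hat\gamma')'(T-S\hat\gamma')-\Lambda-kI$ is $O_p(d_i)$. Since $\hat B$ is lower triangular, the $(i,j)$ entry of $Q^*_{TT}-D^2$ is $O_p(d_i+\lambda_j/\sqrt\nu)$. Let $\Gamma$ be diagonal, with entry $\lambda_j^{1/2}$ for strong $j$ and entry $(2k^*)^{1/4}$ for $S$ and for weak $j$. Listing the strong indices last, we obtain
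\begin{equation}\label{eq:block}
\Gamma^{-1}(Q^*-\kappa^*I)\Gamma^{-1}\overset{d}{\to}\begin{pmatrix}\mathcal A&0\\0&I\end{pmatrix},\qquad
\mathcal A=\begin{pmatrix}\zeta&y_w'/\sqrt2\\y_w/\sqrt2&H\end{pmatrix}.
\end{equation}
All these limits also hold for $Q$ in the \emph{reference model}, which has known $\Omega$, $k^*$ instruments and the same $m'm$.

\subsubsection*{Step 2: limit of the test}

By Skorokhod's theorem we may treat the convergence as almost sure. Let $t_1\ge\dots\ge t_{p+1}$ be the eigenvalues of $\mathcal A$, and $\tau_1\ge\dots\ge\tau_p$ those of $H$. Subtracting $a\sqrt{2k^*}I$ from $Q^*$ changes the limit in \eqref{eq:block} only by replacing $\mathcal A$ with $\mathcal A-aI$. By Sylvester's law of inertia, the $p+1$ smallest eigenvalues of $(Q^*-\kappa^*I)/\sqrt{2k^*}$ converge to the $t_j$, and the others tend to $+\infty$. The same holds for $Q^*_{TT}$ and the $\tau_j$.

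Let $K^*=Q^*_{ST}Q^{*-1}_{TT}Q^*_{TS}$ and $J^*=Q^*_{SS}-K^*$. Then $K^*\to|y|^2$ and $(J^*-\kappa^*)/\sqrt{2k^*}\to\zeta$. Also $h_r(r+a\sqrt{2r})\to a^2/2$ as $r\to\infty$, locally uniformly in $a$. Use \eqref{eq:identity} together with $\sum t_j^2=\zeta^2+|y_w|^2+\sum\tau_j^2$. The statistic converges to
\[
\Psi(\zeta,y,H)=|y_s|^2+\sum_{j=1}^p\{(t_j)_+^2-(\tau_j)_+^2\}.
\]
Now apply the same argument to the matrix \eqref{eq:arrow} that defines the critical value. It shows that the law whose quantile we take converges to the law of $\Psi(\zeta^\circ,y^\circ,H)$ given $H$, with $(\zeta^\circ,y^\circ)$ standard normal.

Given $H$, the function $\Psi$ is convex and nonnegative, and it vanishes at the origin. It is positive almost everywhere on $\{\zeta>0\}$. As in Proposition \ref{prop:1}, its distribution function is continuous and strictly increasing on $(0,\infty)$, with a positive $(1-\alpha)$-quantile. So the critical value converges to this quantile, and ties have probability zero in the limit. It follows that $\E\hat\varphi_W$ has the same limit as the power of $\varphi_W$ in the reference model.

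Part (i) now follows from Proposition \ref{prop:1}. In part (iii) we have $p=0$, and $m_S$ lies in the column space of $\mu$. So $|m_S|^2\le|\theta_T|^2(1+k^*/\lambda_l)=o(\sqrt k)$, and $\Psi=|y|^2$. This proves (iii).

In the reference model, let $\xi_k$ be as in Section \ref{pf:thm2}, with $TD^{-1}$ in place of $T$. It is again standard normal under $H_0$, and it converges to $N(\theta,I_{l+1})$. So the envelope there has lower limit at least $\Phi(|\theta|-z)$. Theorem \ref{thm:1} gives
\begin{equation}\label{eq:low}
\lim\E\hat\varphi_W\ge\Phi(|\theta|-z)-\frac{(l-\frac12)\log z+C_l}{\sqrt{2\pi}\,z}.
\end{equation}

\subsubsection*{Step 3: power of competing tests}

We show that $\limsup\E\varphi_n\le\Phi(|\theta|-z)$. Put $k'=kn/\nu=k+k^2/\nu$, $v=\mu'm_S$ and
\[
\delta=\frac k\nu(\Lambda+k'I)^{-1}v,\qquad\epsilon=\frac{|m_S|^2}n .
\]
Both $|\delta|$ and $\epsilon$ are $O(\sqrt k/\nu)$. Consider the distribution under which $(T,\tilde T)$ keeps its law and, given $(T,\tilde T)$, the vectors
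\[
S\sim N((T-\mu)\delta,(1+\epsilon)I_k),\qquad\tilde S\sim N(\tilde T\delta,(1+\epsilon)I_\nu)
\]
are independent. This is a point of $H_0$ with a different $\Omega$.

Let $D_0=(\Lambda+kI)^{1/2}$. Take the orthonormal frames $U=TD_0^{-1}(D_0^{-1}T'TD_0^{-1})^{-1/2}$ and $\tilde U=\tilde T(\tilde T'\tilde T)^{-1/2}$, and put $\tilde J=|\tilde S|^2-|\tilde U'\tilde S|^2$. An invariant test is a function of $(T,\tilde T)$ and
\[
\Big(U'S,\ \ \tilde U'\tilde S,\ \ \frac{J-k}{\sqrt{2k}},\ \ \frac{\tilde J-\nu}{\sqrt{2\nu}}\Big).
\]
Given $(T,\tilde T)$, these four components are independent. The first two are normal. The last two are standardized multiples of chi-square variables, with noncentrality $O_p(\sqrt k)$ for $J$ and zero for $\tilde J$. We have $U'=(I+o_p(1))D_0^{-1}T'$ and $|N_T\delta|=O_p(1)$. By the local limit theorem for the chi-square law, the conditional law of the vector is within $o_p(1)$ in total variation of a normal law with identity covariance. Its mean is bounded, and equals
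\[
\Big(D_0^{-1}v,\ 0,\ \frac{|m_S|^2}{\sqrt{2k}},\ 0\Big)\qquad\text{or}\qquad
\Big(kD_0^{-1}\delta,\ \sqrt\nu\,\delta,\ \epsilon\sqrt{k/2},\ \epsilon\sqrt{\nu/2}\Big)
\]
under the true distribution and under the null point, respectively. The squared distance between the two means is
\[
v'(\Lambda+k'I)^{-1}v+\frac{|m_S|^4}{2k'}\to|\theta|^2 .
\]
The Neyman--Pearson lemma gives the claim. With \eqref{eq:low}, this proves (ii) when $\theta$ has a finite limit.

\subsubsection*{Step 4: distant alternatives}

Suppose $|\theta|\to\infty$. We show that $\E\hat\varphi_W\to1$. The smallest eigenvalue of $\hat X'\hat X$ is $x_{l+1}(1+O_p(\nu^{-1/2}))$. By \eqref{eq:min}, the smallest eigenvalue of $Q^*$ is therefore $k^*+O_p(\sqrt k)$. By interlacing and \eqref{eq:crit}, the critical value is $O_p(1)$. By \eqref{eq:identity}, the statistic equals $K^*+2h_{\kappa^*}(J^*)+O_p(1)$.

If $\theta_0\to\infty$, then $(Q^*_{SS}-\kappa^*)/\sqrt k\to\infty$ in probability. Since $h^+_{\kappa^*}$ is $\frac12$-Lipschitz, $K^*+2h_{\kappa^*}(J^*)\ge2h^+_{\kappa^*}(Q^*_{SS})\to\infty$. If $\theta_0$ is bounded and $|\theta_T|\to\infty$, the expansions of $D^{-1}Q^*_{TT}D^{-1}$ and $D^{-1}Q^*_{TS}$ in Step 1 still hold, and they give $K^*\to\infty$. This completes the proof.

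\begin{thebibliography}{99}
\bibitem{AMY} Andrews, D. W. K., Marmer, V. and Yu, Z. (2019). On optimal inference in the linear IV model. \emph{Quantitative Economics} 10, 457--485.
\bibitem{AMS06} Andrews, D. W. K., Moreira, M. J. and Stock, J. H. (2006). Optimal two-sided invariant similar tests for instrumental variables regression. \emph{Econometrica} 74, 715--752.
\bibitem{AMS08} Andrews, D. W. K., Moreira, M. J. and Stock, J. H. (2008). Efficient two-sided nonsimilar invariant tests in IV regression with weak instruments. \emph{Journal of Econometrics} 146, 241--254.
\bibitem{AS} Andrews, D. W. K. and Stock, J. H. (2007). Testing with many weak instruments. \emph{Journal of Econometrics} 138, 24--46.
\bibitem{A16} Andrews, I. (2016). Conditional linear combination tests for weakly identified models. \emph{Econometrica} 84, 2155--2182.
\bibitem{AK} Angrist, J. D. and Krueger, A. B. (1991). Does compulsory school attendance affect schooling and earnings? \emph{Quarterly Journal of Economics} 106, 979--1014.
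\bibitem{AF} Aradillas Fern\'andez, A. (2026). Approximate minimax regret for conditionally similar tests. arXiv:2611.06557.
\bibitem{AY} Araki, H. and Yamagami, S. (1981). An inequality for Hilbert--Schmidt norm. \emph{Communications in Mathematical Physics} 81, 89--96.
\bibitem{AMO} Ayyar, S., Matsushita, Y. and Otsu, T. (2022). Conditional likelihood ratio test with many weak instruments. arXiv:2210.07680.
\bibitem{B} Bekker, P. A. (1994). Alternative approximations to the distributions of instrumental variable estimators. \emph{Econometrica} 62, 657--681.
\bibitem{C} Chamberlain, G. (2007). Decision theory applied to an instrumental variables model. \emph{Econometrica} 75, 609--652.
\bibitem{CI} Chamberlain, G. and Imbens, G. (2004). Random effects estimators with many instrumental variables. \emph{Econometrica} 72, 295--306.
\bibitem{CS} Chao, J. C. and Swanson, N. R. (2005). Consistent estimation with a large number of weak instruments. \emph{Econometrica} 73, 1673--1692.
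\bibitem{CHJ} Chernozhukov, V., Hansen, C. and Jansson, M. (2009). Admissible invariant similar tests for instrumental variables regression. \emph{Econometric Theory} 25, 806--818.
\bibitem{E} Ehrhard, A. (1983). Sym\'etrisation dans l'espace de Gauss. \emph{Mathematica Scandinavica} 53, 281--301.
\bibitem{GMRS} Gozlan, N., Madiman, M., Roberto, C. and Samson, P.-M. (2017). Deviation inequalities for convex functions motivated by the Talagrand conjecture. arXiv:1706.08688.
\bibitem{H} Hillier, G. (2009). On the conditional likelihood ratio test for several parameters in IV regression. \emph{Econometric Theory} 25, 305--335.
\bibitem{K} Kallenberg, W. C. M. (1978). \emph{Asymptotic Optimality of Likelihood Ratio Tests in Exponential Families}. Mathematical Centre Tracts 77, Amsterdam.
\bibitem{KMS} Ketz, P., McCloskey, A. and Scherer, J. (2025). Numerical analysis of test optimality. arXiv:2512.19843.
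\bibitem{LWZ} Lim, D., Wang, W. and Zhang, Y. (2024). A conditional linear combination test with many weak instruments. \emph{Journal of Econometrics} 238.
\bibitem{L} Londschien, M. (2025). The exact distribution of the conditional likelihood-ratio test in instrumental variables regression. arXiv:2509.04144.
\bibitem{M} Moreira, M. J. (2003). A conditional likelihood ratio test for structural models. \emph{Econometrica} 71, 1027--1048.
\bibitem{MRS} Moreira, M. J., Ridder, G. and Sharifvaghefi, M. (2026). Power bounds and efficiency loss for asymptotically optimal tests in IV regression. arXiv:2603.21004.
\bibitem{OZ} Oosterhoff, J. and van Zwet, W. R. (1972). The likelihood ratio test for the multinomial distribution. \emph{Proceedings of the Sixth Berkeley Symposium}, Vol. 1.
\bibitem{PV} Paouris, G. and Valettas, P. (2018). A Gaussian small deviation inequality for convex functions. \emph{Annals of Probability} 46, 1441--1454.
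\end{thebibliography}

\end{document}
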